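# A short proof of the viscosity characterisation for controlled measure-valued martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Källblad, Larsson and Svaluto-Ferro characterised the value function of a control problem for measure-valued martingales as the viscosity solution of a Hamilton–Jacobi–Bellman equation. We give a short, self-contained proof under the same hypotheses. Both viscosity inequalities follow from one elementary exit-time bound. Uniqueness follows from the fact that Bayesian updates commute. This replaces the Crandall–Ishii lemma, and also removes the boundedness assumption on the actions from the comparison principle.

## 1. The theorem

We use the setting of [CKLS]. Fix $p\in\{0\}\cup[1,\infty)$ and $q\in\{0\}\cup[1,p]$. Let $\mathcal P_r$ be the probability measures on $\mathbb R^d$ with finite $r$-th moment, with the Wasserstein-$r$ topology (the weak topology if $r=0$). Write $w_r(x)=1+|x|^r$, $m(\varphi)=\int\varphi\,dm$, and $\|m\|$ for the total variation norm.

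The action set $\mathbb H$ is a Polish space of measurable functions $\mathbb R^d\to\mathbb R$ such that $(\rho,x)\mapsto\rho(x)$ is measurable. Put $\mathbb H_c=\mathbb H\cap C_c(\mathbb R^d)$. For $\rho\in L^1(\nu)$ define the signed measure
$$\sigma(\nu,\rho)=(\rho-\nu(\rho))\,\nu .$$

**Controls.** A *control from* $\mu\in\mathcal P_p$ consists of a filtered probability space, a Brownian motion $W$, a weakly continuous adapted $\mathcal P_0$-valued process $\xi$, and a progressive $\mathbb H$-valued process $\rho$. We require that, almost surely, $\sigma_t=\sigma(\xi_t,\rho_t)$ is defined for a.e. $t$ and
$$\int_0^t|\sigma_s|(w_q)^2\,ds<\infty\qquad(t\ge0),\tag{1}$$
and that
$$\xi_t(\varphi)=\mu(\varphi)+\int_0^t\sigma_s(\varphi)\,dW_s\qquad(\varphi\in C_b).\tag{2}$$
Each $\xi(\varphi)$ is bounded, and hence a martingale.

Fix $\beta\ge0$ and a measurable $c:\mathcal P_p\times\mathbb H\to\mathbb R\cup\{+\infty\}$. The cost of a control is
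$$J=\mathbb E\int_0^\infty e^{-\beta t}c(\xi_t,\rho_t)\,dt .$$
As in [CKLS], it is a standing assumption that the negative part of this integrand is $\mathbb P\otimes dt$-integrable for every control. The value $v(\mu)\in[-\infty,\infty]$ is the infimum of $J$ over the controls from $\mu$.

**Test functions.** We write $f\in C^2(\mathcal P_q)$ if there are continuous functions $f'(x,\nu)$ and $f''(x,y,\nu)=f''(y,x,\nu)$ with two properties. For $\nu$ in any compact set they are bounded by constant multiples of $w_q(x)$ and $w_q(x)+w_q(y)$, respectively. For all $\mu,\nu\in\mathcal P_q$, with $h=\nu-\mu$,
$$\begin{aligned}f(\nu)-f(\mu)&=\int_0^1h\big(f'(\cdot,\mu+th)\big)\,dt\\&=h\big(f'(\cdot,\mu)\big)+\int_0^1\!\!\int_0^t h^{\otimes2}\big(f''(\cdot,\cdot,\mu+sh)\big)\,ds\,dt.\end{aligned}\tag{3}$$
Define
$$Lf(\nu,\rho)=\tfrac12\,\sigma(\nu,\rho)^{\otimes2}\big(f''(\cdot,\cdot,\nu)\big),$$
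with $Lf=+\infty$ when $\rho$ or $f''$ is not integrable, and
$$H(\nu;f)=\beta f(\nu)+\sup_{\rho\in\mathbb H}\{-c(\nu,\rho)-Lf(\nu,\rho)\}.$$

**Viscosity solutions.** Let $D_\mu=\{\nu\in\mathcal P_p:\operatorname{supp}\nu\subseteq\operatorname{supp}\mu\}$. In the following definitions, limits are taken as $\nu\to\bar\mu$ in $D_{\bar\mu}$, with $\nu=\bar\mu$ allowed. A function $u:\mathcal P_p\to[-\infty,\infty]$ is

- a *subsolution* if $\liminf H(\nu;f)\le0$ whenever $f\in C^2(\mathcal P_q)$, $f\ge u$ on $D_{\bar\mu}$ and $f(\bar\mu)=\limsup u(\nu)$;
- a *supersolution* if $\limsup H(\nu;f)\ge0$ whenever $f\in C^2(\mathcal P_q)$, $f\le u$ on $D_{\bar\mu}$ and $f(\bar\mu)=\liminf u(\nu)$.

It is a *viscosity solution* if it is both.

**Theorem 1** ([CKLS, Theorem 6.2]). *Assume:*

- **(i)** *there is $R<\infty$ with $|\rho|\le Rw_p$ for all $\rho\in\mathbb H_c$;*
- **(ii)** *$c(\cdot,\rho)$ is upper semicontinuous for each $\rho\in\mathbb H_c$;*
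- **(iii)** *for all $\nu$ and $f$, the supremum in $H(\nu;f)$ is unchanged when restricted to $\mathbb H_c$.*

*Then $v$ is a viscosity solution. Suppose also that $\beta>0$ and:*

- **(iv)** *$v$ is finite and continuous;*
- **(v)** *for each finite $F\subset\mathbb R^d$, $c(\cdot,\rho)$ is continuous on $\mathcal P(F)$, uniformly in $\rho\in\mathbb H_c$.*

*Then $v$ is the only finite continuous viscosity solution.*

Uniqueness is the case $\mathbb H_0=\mathbb H_c$ of the following result.

**Theorem 2.** *Let $\beta>0$, and suppose that (iii) and (v) hold with some $\mathbb H_0\subseteq\mathbb H$ in place of $\mathbb H_c$. If $u,\tilde u\in C(\mathcal P_p)$ are a subsolution and a supersolution, respectively, then $u\le\tilde u$.*

## 2. Previous work and what is new

To my knowledge, [CKLS] contains the only previous proof of Theorem 1 in this generality. Later papers treat related problems: Bayesian adaptive control [CKW], controlled superprocesses [Li], and the Wonham filter [CF].

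The present proof has two new arguments.

1. **The viscosity property (Section 5).** The proof in [CKLS] makes test functions strict with a Gaussian kernel, localises in de la Vallée-Poussin compact sets, and extracts a gap between the test function and a semicontinuous envelope of $v$. We need none of these steps. Hypotheses (i) and (iii) force a speed limit on every action of finite cost. This bounds exit times from below, and both viscosity inequalities follow.

2. **Comparison (Section 6).** After passing to finite supports, [CKLS] doubles the variables and applies the Crandall–Ishii lemma [CIL, Theorem 3.2]. We instead average the subsolution over a small Bayesian update and use the result as a test function. With $\mathbb H_0=\mathbb H$, Theorem 2 is [CKLS, Theorem 9.1] without its assumption that $\{\rho(x)-\rho(0):\rho\in\mathbb H\}$ is bounded for each $x$.

Sections 3 and 4 streamline known methods. Constant controls are given by the classical Bayes formula, as in [CKLS], but we need only bounded actions, which require no estimates. For Itô's formula we use the discretisation of [CKLS] and pass to the limit path by path, without Whitney extension or localisation. Dynamic programming follows the martingale-problem method [SV, ET], with test functions in place of $v$ as in [BT]. We work with continuous paths only, and include the conditioning and pasting arguments that [CKLS] omits.

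No result of [CKLS] or of viscosity theory is used. Apart from textbook measure theory and finite-dimensional stochastic calculus, we quote two standard facts.

**Topology** ([V, Theorem 6.9] and Prokhorov's theorem). The topology of $\mathcal P_r$ is generated by the maps $\nu\mapsto\nu(\varphi)$, $\varphi\in C_b\cup\{w_r\}$. A subset is relatively compact if and only if $\nu(w_r1_{|x|>k})\to0$ uniformly on it as $k\to\infty$.

**Selection** (Jankov–von Neumann; [Ke, 18.1 and 21.10]). Let $\Gamma$ be a Borel subset of a product of two Polish spaces, and let $\lambda$ be a probability on the first. If $\lambda$-almost every section $\Gamma_z$ is nonempty, then there is a Borel map $z\mapsto y_z$ with $y_z\in\Gamma_z$ for $\lambda$-a.e. $z$.

## 3. Paths, constant controls and Itô's formula

**Lemma 3.** *For a control from $\mu$, the paths of $\xi$ are a.s. continuous in $\mathcal P_p$ and stay in $D_\mu$. Moreover, $\mathbb E\,\xi_\tau(\psi)=\mu(\psi)$ for every continuous $\psi\ge0$ and bounded stopping time $\tau$.*

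*Proof.* Apply optional sampling and Doob's inequality to $\xi(\psi\wedge n)$ and let $n\to\infty$. This gives the last assertion, and also
$$\mathbb P\big(\sup_t\xi_t(\psi)>\varepsilon\big)\le\mu(\psi)/\varepsilon .$$
Taking $\psi=\operatorname{dist}(\cdot,\operatorname{supp}\mu)$ gives the inclusion of supports. Taking $\psi=(w_p-k)^+$ shows that $\sup_t\xi_t((w_p-k)^+)\downarrow0$ a.s. Thus $\xi(w_p)$ is a uniform limit of the continuous processes $\xi(w_p\wedge k)$. ∎

**Lemma 4.** *Let $\rho\in\mathbb H$ be bounded on $\operatorname{supp}\mu$. There is a control from $\mu$ with $\rho_t\equiv\rho$ such that, for bounded Borel $g$,*
$$\mathbb E\,g(\xi_t)=\mathbb E\Big[\mu(a_t)\,g\Big(\frac{a_t\mu}{\mu(a_t)}\Big)\Big],\qquad a_t=e^{\rho B_t-\rho^2t/2},\tag{4}$$
*where $B$ on the right is a standard Brownian motion.*

*Proof.* On $C([0,\infty),\mathbb R)$, with coordinate process $B$, let $\mathbb P$ be the mixture over $x\sim\mu$ of the laws of Brownian motion with drift $\rho(x)$. Up to time $t$, its density with respect to Wiener measure is $\mu(a_t)$. So $\xi_t=a_t\mu/\mu(a_t)$ satisfies (4).

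For $\varphi\in C_b$, the smooth function $(t,b)\mapsto\mu(\varphi e^{\rho b-\rho^2t/2})$ solves the backward heat equation. Hence $d\mu(\varphi a_t)=\mu(\varphi\rho a_t)\,dB_t$. By Girsanov's theorem, $W=B-\int_0^\cdot\xi_s(\rho)\,ds$ is a $\mathbb P$-Brownian motion, and Itô's quotient rule gives (2). Condition (1) holds because $d|\sigma_t|/d\mu$ is bounded, locally uniformly in $t$, along each path. ∎

We record three elementary facts about a test function $f$. Let $\Delta\subset\mathbb R^N$ be the standard simplex. Let $C^2(\Delta)$ consist of the continuous functions that are $C^2$ in its relative interior, with tangential derivatives extending continuously to $\Delta$.

*Continuity.* The functions $f$ and $Lf(\cdot,\rho)$, for $\rho\in C_b$, are continuous on $\mathcal P_q$. Indeed, if $\nu_n\to\nu$, the segments $[\nu,\nu_n]$ have compact union. So the integrands in (3) and in $Lf$ converge locally uniformly, and their tails are controlled by the uniformly integrable weight $w_q$.

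*Restriction.* For any points $x_1,\dots,x_N$, the function $y\mapsto f(\sum_i y_i\delta_{x_i})$ belongs to $C^2(\Delta)$. On tangent vectors its gradient and Hessian are $(f'(x_i,\cdot))_i$ and $(f''(x_i,x_j,\cdot))_{ij}$. Indeed, by (3) these continuous forms give its derivatives along every segment. The gradients and Hessians of its mollifications therefore converge to them locally uniformly in the interior.

*Extension.* Conversely, if the $x_i$ are distinct, every $\phi\in C^2(\Delta)$ is such a restriction. Take a continuous partition of unity with $\chi_i(x_i)=1$ and put $f(\nu)=\phi(\nu(\chi_1),\dots,\nu(\chi_N))$. Then (3) is Taylor's formula, with bounded derivatives.

Itô's formula holds for $\phi\in C^2(\Delta)$ and a $\Delta$-valued continuous martingale $Y$. To see this, apply it to $(1-\varepsilon)Y+\varepsilon b$, where $b$ is the barycentre, and let $\varepsilon\downarrow0$.

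**Lemma 5.** *For every control and every $f\in C^2(\mathcal P_q)$, the process $f(\xi_t)-\int_0^tLf(\xi_s,\rho_s)\,ds$ is a continuous local martingale.*

*Proof.* Cover $\{|x|\le n\}$ by finitely many open balls of radius $1/n$, with centres $x_i$. Add the set $\{|x|>n\}$, with associated point $x_0=0$. Let $(\chi_i)$ be a subordinate continuous partition of unity, and put $T_n\nu=\sum_i\nu(\chi_i)\delta_{x_i}$.

If $\chi_i(x)>0$, then $|x_i|\le|x|+1$, and also $|x_i-x|<1/n$ when $|x|\le n$. By the compactness criterion, $\bigcup_nT_nK$ is relatively compact for each compact $K\subset\mathcal P_q$. Also $T_n\nu\to\nu$ weakly, and hence in $\mathcal P_q$.

Itô's formula on the simplex gives
$$f(T_n\xi_t)=f(T_n\xi_0)+\int_0^t\sigma_s(g^n_s)\,dW_s+\frac12\int_0^t\sigma_s^{\otimes2}(h^n_s)\,ds,$$
where
$$g^n_s(x)=\sum_i\chi_i(x)f'(x_i,T_n\xi_s),\qquad h^n_s(x,y)=\sum_{i,j}\chi_i(x)\chi_j(y)f''(x_i,x_j,T_n\xi_s).$$
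These functions converge pointwise to $f'(x,\xi_s)$ and $f''(x,y,\xi_s)$.

Fix a path. The set $\{\xi_s:s\le t\}$ is compact, so $|g^n_s|\le Cw_q$ and $|h^n_s|\le Cw_q\otimes w_q$, with $C$ independent of $n$ and $s\le t$. By (1) and dominated convergence, the last term tends to $\int_0^tLf(\xi_s,\rho_s)\,ds$, and $\sigma_s(g^n_s)\to\sigma_s(f'(\cdot,\xi_s))$ in $L^2([0,t])$. This holds for almost every path, so the stochastic integrals converge in probability to $\int_0^t\sigma_s(f'(\cdot,\xi_s))\,dW_s$. ∎

## 4. Dynamic programming

**Lemma 6.** *Take a control from $\mu$ with cost $J$, a function $f\in C(\mathcal P_p)$, and a bounded stopping time $\tau$ such that $f(\xi_\tau)$ is bounded. Put*
$$J_\tau=\mathbb E\Big[\int_0^\tau e^{-\beta t}c(\xi_t,\rho_t)\,dt+e^{-\beta\tau}f(\xi_\tau)\Big].$$

*(a) If $f\le v$ on $D_\mu$, then $J_\tau\le J$.*

*(b) If $f\ge v$ on $D_\mu$, then $J_\tau\ge v(\mu)$.*

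*Proof.* **Controls as laws of continuous paths.** Since $\mathbb H$ is Polish, there is a Borel injection $\iota:\mathbb H\to[0,1]$ with a Borel left inverse $\pi:[-\infty,\infty]\to\mathbb H$. Put $A_t=\int_0^t\iota(\rho_s)\,ds$. Then
$$\rho_t=\pi\Big(\limsup_n n\big(A_t-A_{(t-1/n)^+}\big)\Big)\quad\text{for a.e. }t .$$
So the control is recorded by the path $X=(W,A,\xi)$ in the Polish space $\Omega=C([0,\infty),\mathbb R^2\times\mathcal P_p)$. The same formula defines a progressive process $\rho$ on all of $\Omega$, with its natural filtration $(\mathcal F_t)$. Let $\Omega_0$ be the Borel set of paths on which $\sigma_t$ is defined a.e. and (1) holds.

Fix a countable, uniformly dense set $\Phi\subset C_c$ containing $0$. Let $\mathcal M$ be the countable family of processes
$$Y_t-Y_0,\qquad Y_t^2-Y_0^2-\int_0^t(k+\sigma_s(\varphi))^2\,ds,$$
where $Y=kW+\xi(\varphi)$, $k\in\{0,1\}$ and $\varphi\in\Phi$. Each $M\in\mathcal M$ is continuous and additive on $\Omega_0$:
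$$M_{s+t}(\omega)=M_s(\omega)+M_t(\omega_{s+\cdot}).$$

For $z=(z_1,z_2,\nu)$, let $\mathcal R(z)$ be the set of laws $Q$ concentrated on $\Omega_0\cap\{X_0=z\}$ under which every $M\in\mathcal M$ is a martingale. The martingale requirement amounts to the countably many conditions
$$\mathbb E_Q|M_t|<\infty,\qquad\mathbb E_Q[(M_t-M_s)1_G]=0,\tag{5}$$
for rational $s<t$ and $G$ in a countable algebra generating $\mathcal F_s$. Hence $\{(z,Q):Q\in\mathcal R(z)\}$ is Borel.

For a control from $\nu$, each $M(X)$ is a martingale by (2), so the law of $X$ belongs to $\mathcal R(0,0,\nu)$.

Conversely, let $Q\in\mathcal R(z_1,z_2,\nu)$. Then $\langle Y\rangle_t=\int_0^t(k+\sigma_s(\varphi))^2ds$. So $W-z_1$ is a Brownian motion by Lévy's theorem, and by polarisation $\xi(\varphi)-\int\sigma(\varphi)\,dW$ has zero quadratic variation. This is (2) for $\varphi\in\Phi$. It extends to $C_b$ by (1) and bounded pointwise approximation. Thus $Q$ defines a control from $\nu$. Its cost $J(Q)$ is a Borel function of $Q$, and
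$$v(\nu)=\inf_{Q\in\mathcal R(z_1,z_2,\nu)}J(Q),\tag{6}$$
since adding constants to $W$ and $A$ changes nothing. Also $\mathbb E_Q|M_t|\le C_M(1+z_1^2+t)$, because $\xi(\varphi)$ is bounded.

**(a) Conditioning.** Let $(\mathcal G_t)$ be the filtration of the given control, and let $Q_\omega$ be a regular conditional law of $X_{\tau+\cdot}$ given $\mathcal G_\tau$. For $G\in\mathcal F_s$ we have $\{X_{\tau+\cdot}\in G\}\in\mathcal G_{\tau+s}$. By additivity and optional sampling, each condition in (5) holds for almost every $Q_\omega$. Hence $Q_\omega\in\mathcal R(X_\tau(\omega))$ a.s. Since $\xi_\tau\in D_\mu$,
$$\mathbb E\Big[\int_\tau^\infty e^{-\beta t}c(\xi_t,\rho_t)\,dt\,\Big|\,\mathcal G_\tau\Big]=e^{-\beta\tau}J(Q_\omega)\ge e^{-\beta\tau}f(\xi_\tau).$$
Taking expectations proves (a).

**(b) Pasting.** Fix $\varepsilon>0$. By (6) and the selection theorem, there is a Borel map $z\mapsto Q_z$ such that, almost surely,
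$$Q_{X_\tau}\in\mathcal R(X_\tau),\qquad J(Q_{X_\tau})<f(\xi_\tau)+\varepsilon .$$
Given the original sample point, draw a path $X'$ with law $Q_{X_\tau}$. Let $\bar X_t=X_t$ for $t\le\tau$ and $\bar X_t=X'_{t-\tau}$ afterwards. Then $\bar X\in\Omega_0$ a.s., and for $s<t$,
$$M_t(\bar X)-M_s(\bar X)=\big[M_{t\wedge\tau}(X)-M_{s\wedge\tau}(X)\big]+\big[M_{(t-\tau)^+}(X')-M_{(s-\tau)^+}(X')\big].$$
All terms are integrable, by the bound following (6).

Multiply by $1_G(\bar X)$, where $G\in\mathcal F_s$. The first bracket vanishes unless $s<\tau$, and then $1_G(\bar X)=1_G(X)$. So it contributes expectation zero. Once the original sample point is fixed, $1_G(\bar X)$ depends only on $X'$ up to time $(s-\tau)^+$. So the second bracket also contributes zero.

The law of $\bar X$ therefore belongs to $\mathcal R(0,0,\mu)$. Its cost is at most $J_\tau+\varepsilon$ by Fubini's theorem, which applies by the standing assumption on negative parts. Let $\varepsilon\downarrow0$. ∎

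## 5. The value function is a viscosity solution

Hypothesis (i) restricts only the actions in $\mathbb H_c$. Through (iii), it also limits the speed of every other action that matters.

**Lemma 7 (speed limit).** *Assume (i) and (iii), and suppose that $H(\nu;f)<\infty$ for some test function $f$. Let $\rho\in\mathbb H\cap L^1(\nu)$ and $\sigma=\sigma(\nu,\rho)$. If $c(\nu,\rho)$ and $|\sigma|(w_q)$ are finite, then $\|\sigma\|\le2R\,\nu(w_p)$.*

*Proof.* Put $K=2R\,\nu(w_p)$. For actions in $\mathbb H_c$, the bound is immediate from (i). Take $\varphi\in C_b$ with $|\varphi|\le1$, and $\lambda>0$. Applying (iii) to the test function $\mu\mapsto f(\mu)-\lambda\mu(\varphi)^2$ gives
$$\lambda\,\sigma(\varphi)^2+\beta f(\nu)-c(\nu,\rho)-Lf(\nu,\rho)\le\lambda K^2+H(\nu;f).$$
The left side is finite. Divide by $\lambda$, let $\lambda\to\infty$, and take the supremum over $\varphi$. ∎

**Lemma 8 (exit time).** *Let $U$ be an open neighbourhood of $\bar\mu$ in $\mathcal P_p$, let $K<\infty$, and put $\tau=1\wedge\inf\{t:\xi_t\notin U\}$. There is $\delta>0$ such that $\mathbb E\tau\ge\delta$ for every control that starts sufficiently close to $\bar\mu$ and satisfies $\|\sigma_t\|\le K$ a.e. on $\{t<\tau\}$.*

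*Proof.* For suitable $\varphi_1,\dots,\varphi_m\in C_b$ and $\lambda>0$, the set $U$ contains
$$\big\{\nu:\ |(\nu-\bar\mu)(\varphi_i)|<1\text{ for }1\le i\le m,\quad|(\nu-\bar\mu)(\lambda w_p)|<2\big\}.$$
By truncation, write $\lambda w_p=\varphi_0+\psi$ with $\varphi_0\in C_b$, $\psi\ge0$ and $\bar\mu(\psi)<\frac12$. The continuous nonnegative function
$$g(\nu)=\nu(\psi)+\sum_{i=0}^m\big(\nu(\varphi_i)-\bar\mu(\varphi_i)\big)^2$$
satisfies $g(\bar\mu)<\frac12$, and $g\ge1$ outside $U$.

Suppose $g(\xi_0)<\frac12$, and put $C=K^2\sum_i\|\varphi_i\|_\infty^2$. Lemma 3 and the Itô isometry give
$$\mathbb P(\tau<1)\le\mathbb E\,g(\xi_\tau)\le\tfrac12+C\,\mathbb E\tau .$$
Adding $\mathbb P(\tau=1)\le\mathbb E\tau$, we get $\mathbb E\tau\ge1/(2C+2)$. ∎

**Proof of the first assertion of Theorem 1.** Let $f$ and $\bar\mu$ be as in the definition of a subsolution or a supersolution, with $u=v$. Choose $\mu_n\to\bar\mu$ in $D_{\bar\mu}$ with $v(\mu_n)\to f(\bar\mu)$. Then $D_{\mu_n}\subseteq D_{\bar\mu}$ and
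$$v(\mu_n)-f(\mu_n)\to0.\tag{7}$$
Below, $U$ is an open neighbourhood of $\bar\mu$, so small that $f$ and $\nu\mapsto\nu(w_p)$ are bounded on its closure, and $\tau$ is as in Lemma 8. For any control from $\mu_n$, Lemma 5 shows that
$$Z_t=e^{-\beta(t\wedge\tau)}f(\xi_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-\beta s}\big(\beta f(\xi_s)-Lf(\xi_s,\rho_s)\big)\,ds$$
is a local martingale with $Z_0=f(\mu_n)$.

*Subsolution.* It suffices to show $H(\bar\mu;f)\le0$. If this fails, (iii) and (ii) give $\rho\in\mathbb H_c$, $\kappa>0$ and $U$ such that
$$\beta f-Lf(\cdot,\rho)\ge c(\cdot,\rho)+\kappa\quad\text{on }U .$$
Use the constant control $\rho$ from $\mu_n$. It has $\|\sigma_t\|\le2\|\rho\|_\infty$, so Lemma 8 applies for large $n$. By the standing assumption on $c$, the process $Z$ is bounded below by an integrable variable, and so is a supermartingale. With Lemma 6(b),
$$f(\mu_n)\ge\mathbb EZ_1\ge J_\tau+\kappa e^{-\beta}\mathbb E\tau\ge v(\mu_n)+\kappa e^{-\beta}\delta .$$
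This contradicts (7).

*Supersolution.* If the inequality fails, there are $\kappa>0$ and $U$ such that $H(\cdot;f)\le-\kappa$ on $U\cap D_{\bar\mu}$. For large $n$, the value $v(\mu_n)$ is finite. Take any control from $\mu_n$ with finite cost $J$.

This control stays in $D_{\bar\mu}$, and $c(\xi_t,\rho_t)$ and $|\sigma_t|(w_q)$ are finite a.e. By Lemma 7, $\|\sigma_t\|\le2R\sup_{\nu\in U}\nu(w_p)$ a.e. before $\tau$. So Lemma 8 applies, with $\delta$ independent of the control and of large $n$.

Before $\tau$ we also have $\beta f-Lf\le c-\kappa$. Thus $Z$ is bounded above by an integrable variable, and so is a submartingale. With Lemma 6(a),
$$f(\mu_n)\le\mathbb EZ_1\le J_\tau-\kappa e^{-\beta}\mathbb E\tau\le J-\kappa e^{-\beta}\delta .$$
Taking the infimum over controls contradicts (7). ∎

## 6. Comparison

Smoothing subsolutions of Bellman equations is a classical idea [Kr], related to the equivalence of viscosity and distributional subsolutions [I]. Passing to unnormalised measures is standard in filtering; see, for example, [CF]. Here the two combine to give a smoothing operator that commutes exactly with the dynamics of every action.

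Assume the hypotheses of Theorem 2. Fix a set $F$ of $N$ points and identify $\mathcal P(F)$ with $\Delta$. Since $D_\mu\subseteq\Delta$ for $\mu\in\Delta$, the extension in Section 3 lets us use any element of $C^2(\Delta)$ as a test function.

By (v), there is a nondecreasing $\theta$ with $\theta(0+)=0$ such that
$$c(\nu,\rho)\le c(\mu,\rho)+\theta(\|\nu-\mu\|)\qquad(\mu,\nu\in\Delta,\ \rho\in\mathbb H_0).$$
So on $\Delta$ each $c(\cdot,\rho)$ is either finite and continuous or identically $+\infty$. Actions of the second kind do not affect $H$ on $\Delta$, and we discard them.

### Bayesian updates commute

Extend $g\in C(\Delta)$ homogeneously to nonzero nonnegative vectors by $\hat g(m)=\|m\|\,g(m/\|m\|)$. For a random vector $a\in(0,\infty)^N$ with all $\mathbb Ea_i=1$, define
$$\Pi_ag(\mu)=\mathbb E\,\hat g(a\mu)=\mathbb E\Big[\mu(a)\,g\Big(\frac{a\mu}{\mu(a)}\Big)\Big],$$
where products of vectors are coordinatewise. This is the expected value of $g$ at the posterior, after an experiment with likelihood ratios $a$. The operator $\Pi_a$ on $C(\Delta)$ is positive and fixes constants. For independent $a$ and $b$,
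$$\Pi_a\Pi_bg(\mu)=\mathbb E\,\hat g(ab\mu)=\Pi_b\Pi_ag(\mu).\tag{8}$$
We use two instances.

*The smoothing operator.* Let $0<\varepsilon<\frac12$. Let $S=\Pi_a$, where $a$ has mean $(1,\dots,1)$ and a smooth density $\eta$ supported in $(1-\varepsilon,1+\varepsilon)^N$. For $\mu$ in the interior of $\Delta$,
$$Sg(\mu)=\frac1{\mu_1\cdots\mu_N}\int\hat g(m)\,\eta(m/\mu)\,dm ,$$
so $Sg$ is smooth there. Moreover $\|a\mu/\mu(a)-\mu\|\le4\varepsilon$. Hence $Sg\to g$ uniformly as $\varepsilon\downarrow0$, and
$$Sc(\cdot,\rho)\le c(\cdot,\rho)+\theta(4\varepsilon).\tag{9}$$

*The dynamics.* Fix $\rho\in\mathbb H_0$ and write $L\phi=L\phi(\cdot,\rho)$. Let $P_t=\Pi_{a_t}$, with $a_t$ as in (4). By (8), $(P_t)$ is a semigroup commuting with $S$. The map $(t,\mu)\mapsto P_tg(\mu)$ is continuous, and Lemmas 4 and 5 give
$$P_t\phi=\phi+\int_0^tP_sL\phi\,ds\qquad(\phi\in C^2(\Delta)).\tag{10}$$

Both $P_t$ and $\int_0^tP_s\,ds$ preserve $C^2(\Delta)$. Indeed, by homogeneity, the derivatives of $\mu\mapsto\hat\phi(a\mu)$ up to order two are bounded on $\Delta$ by $C(\max_ia_i)^2/\min_ia_i$. For $a=a_s$ with $s\le t$, this is at most $C'\exp(C'\sup_{s\le t}|B_s|)$, which is integrable. So we may differentiate under the expectation.

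We also need a cutoff. Suppose $h\in C(\Delta)$ is smooth in the interior, and $\mu$ is an interior point. Take a smooth $0\le\zeta\le1$, supported in the interior and equal to $1$ near $\mu$. Then
$$h^\pm=\zeta h\pm(1-\zeta)\|h\|_\infty$$
belong to $C^2(\Delta)$, satisfy $h^-\le h\le h^+$, and equal $h$ near $\mu$.

**Lemma 9.** *If $u$ is a continuous subsolution, then for every $\rho\in\mathbb H_0$,*
$$\beta Su-c(\cdot,\rho)-L(Su)(\cdot,\rho)\le\theta(4\varepsilon)\quad\text{in the interior of }\Delta .$$

*Proof.* Put $g=c(\cdot,\rho)-\beta u\in C(\Delta)$. Suppose $\phi\in C^2(\Delta)$ satisfies $\phi\ge u$, with equality at $\mu$. Keeping only the action $\rho$ in the subsolution inequality, and using continuity, we get
$$-L\phi(\mu)\le g(\mu).\tag{11}$$
We first show that
$$u\le P_tu+\int_0^tP_sg\,ds .\tag{12}$$

Take polynomials $\phi>u$ and $\gamma>g$ on $\Delta$, and set
$$V_t=P_t\phi+\int_0^tP_s\gamma\,ds\in C^2(\Delta).$$
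By (10), $V$ is $C^1$ in $t$. Differentiating $V_{t+r}=P_rV_t+\int_0^rP_s\gamma\,ds$ at $r=0$ gives $\partial_tV=LV+\gamma$.

We have $V_0>u$. If $V_t>u$ ever fails, compactness gives a first time $t>0$ and a point $\mu$ with $V_t(\mu)=u(\mu)$. Then $V_t\ge u$ and $\partial_tV_t(\mu)\le0$. But (11) gives
$$\partial_tV_t(\mu)=LV_t(\mu)+\gamma(\mu)\ge\gamma(\mu)-g(\mu)>0 .$$
So $V_t>u$ for all $t$. Letting $\phi\to u$ and $\gamma\to g$ uniformly proves (12).

Now apply $S$ to (12) and use (8). For $h=Su$ and an interior point $\mu$, we obtain
$$h^+(\mu)\le P_th^+(\mu)+\int_0^tP_sSg(\mu)\,ds .$$
Divide by $t$ and let $t\downarrow0$. By (10), $-L(Su)(\mu)\le Sg(\mu)$. Together with (9), this is the claim. ∎

**Proof of Theorem 2.** Suppose $u>\tilde u$ somewhere. By continuity and density, this happens at a finitely supported measure. Choose such a measure whose support $F$ has as few points as possible. On $\Delta=\mathcal P(F)$ we then have $\max(u-\tilde u)>0$, while $u\le\tilde u$ on the relative boundary, which is empty if $N=1$.

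Put $h=Su$ and $m=\max_\Delta(h-\tilde u)$. Since $Su\to u$ uniformly, for small $\varepsilon$ this maximum is attained at an interior point $\bar\mu$, and $\beta m>\theta(4\varepsilon)$.

The test function $f=h^--m$ lies below $\tilde u$ on $\Delta$, with equality at $\bar\mu$. Near $\bar\mu$ it equals $Su-m$. Lemma 9 therefore gives
$$H(\nu;f)\le\theta(4\varepsilon)-\beta m<0$$
for all $\nu\in\Delta$ near $\bar\mu$. This contradicts the supersolution property of $\tilde u$. ∎

Finally, assume all the hypotheses of Theorem 1. Then $v$ is a finite continuous viscosity solution. If $u$ is another, Theorem 2 gives $u\le v$ and $v\le u$. This completes the proof of Theorem 1. ∎
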